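\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\nul}{null}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{On the number of spanning tree weights below an isolated weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a real-weighted graph is the disjoint union of two spanning trees $P$ and $Q$, each with $r$ edges, that $P$ is lighter than $Q$, and that no other spanning tree has the same weight as $Q$. We show that at least $r$ distinct spanning tree weights lie below the weight of $Q$. This bound is optimal, and it holds for all matroids. It settles a 1992 conjecture of Mayr and Plaxton, and with it the three remaining conjectures from Kano's 1987 work on $k$-th minimum spanning trees.
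\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a matroid on a finite set $E$, and let $w\colon E\to\R$ be a weight function. Write $w(B):=\sum_{e\in B}w(e)$, and let
$$W_1<W_2<W_3<\cdots$$
be the distinct weights of the bases of $M$. The \emph{distance} between bases $A$ and $B$ is $|A\setminus B|$; for spanning trees of a graph, this is the number of edge swaps separating them. Kano \cite{K87} made four conjectures about distances between spanning trees of low weight. The first says that every tree of weight $W_1$ is within distance $i-1$ of a tree of weight $W_i$. It was proved by Mayr and Plaxton \cite{MP92} and extended to matroids by Lemos \cite{L06}, and it is also a special case of the recent weighted proximity theorem of Liu, Oki, and Xu \cite{LOX26}. All of these results start from a basis of minimum weight.

Kano's other three conjectures concern arbitrary starting trees. Mayr and Plaxton proved them for two special classes of graphs and proposed a single stronger conjecture, which they recast as a counting problem. Baumgart \cite{B08} verified this conjecture under restrictions on the weights and on the graph. To our knowledge, the general case has remained open, even for graphs. Our main result establishes it for all matroids. Call a basis \emph{isolated} if no other basis has the same weight.

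\begin{theorem}\label{thm:main}
Let $M$ be a real-weighted matroid of rank $r$ whose ground set is the disjoint union of two bases $P$ and $Q$. If $Q$ is isolated and $w(P)<w(Q)$, then the bases of $M$ have at least $r$ distinct weights smaller than $w(Q)$.
\end{theorem}

To see that the bound is sharp, double every edge of a tree, and give the two copies weights $0$ and $1$. The hypothesis that $Q$ is isolated cannot be dropped, since in the same graph one could give a single edge of $P$ weight $-1$ and all other edges weight $0$.

\begin{corollary}\label{cor:kano}
Let $A$ be a basis of weight $W_j$ in a real-weighted matroid.
\begin{enumerate}
\item[(a)] Every weight $W_i$ with $i>j$ is attained within distance $i-1$ of $A$.
\item[(b)] Every weight $W_i$ with $i<j$ is attained within distance $j-1$ of $A$.
\item[(c)] For each $k<j$, at least $k$ weights smaller than $W_j$ are attained within distance $k$ of $A$.
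\item[(d)] Any two bases of weight $W_j$ are joined by a sequence of bases of weight $W_j$ in which consecutive terms are at distance at most $j$.
\end{enumerate}
\end{corollary}

Part (a) is the Mayr--Plaxton conjecture in its original form, and parts (b)--(d) give Kano's remaining conjectures. (One of these is usually phrased as the following consequence of (c): if $A$ has the $k$-th smallest weight among the bases within distance $k$ of it, then $w(A)=W_k$.)

Our approach resembles the method that Carpenter, Defant, and Kravitz \cite{CDK26} used to count permutation-twisted dot products. One selects, greedily by size, many swaps that can be performed independently of each other, and then counts the resulting subset sums. For a doubled tree this already proves \cref{thm:main}. Indeed, passing from $Q$ to $P$ consists of $r$ independent swaps; if we perform the weight-decreasing ones first, then the $r$ partial sums are negative, and they are distinct because $Q$ is isolated. In a general matroid the swaps interfere with each other. We recover independence by allowing several swaps to compete for one element, so that subset sums become sums of sets.

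We first apply this construction at $Q$ and obtain a bound for integer weights. We then apply it at a basis of minimum weight. There the following theorem on truncated sumsets shows that a counterexample would have to resemble an integer-weighted one.

\begin{theorem}\label{thm:sumset}
Let $m>0$, and let $L_1,\ldots,L_t$ be finite sets of positive reals with $n:=\sum_i|L_i|\geq1$. Suppose that these $n$ numbers can be split into two groups, each with sum at most $m$. Put
$$Y:=\big((L_1\cup\{0\})+\cdots+(L_t\cup\{0\})\big)\cap(0,m].$$
If $|Y|<n$, then all $n$ numbers are integer multiples of the smallest one $\delta$, and $Y$ contains every multiple of $\delta$ in $(0,m]$.
\end{theorem}

The rest of the proof removes the influence of weights that are not multiples of $\delta$, so that the integer bound applies.

\section{Integer weights}\label{sec:integer}

Write $\rho$ and $\cl$ for rank and closure. The \emph{rank of $Z$ modulo $T$} is $\rho(Z\cup T)-\rho(T)$, and $\nul_T(Z)$ denotes $|Z|$ minus this quantity.

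Fix a basis $B$. An \emph{arc} at $B$ is a pair $(e,b)$ with $e\notin B$ and $b\in B$ such that $B-b+e$ is a basis; it goes from $e$ to $b$ and has \emph{cost} $w(e)-w(b)$. For $Y\subseteq B$ and $Z\subseteq E$, let $\rho_B(Y,Z)$ be the rank of $Z$ modulo $B\setminus Y$. This is monotone in both arguments, and one should think of it as the rank of a submatrix with rows $Y$ and columns $Z$. We need three standard facts.

\begin{itemize}
\item \emph{Brualdi's lemma} \cite{B69}. For every basis $B'$, the arcs at $B$ contain a perfect matching from $B'\setminus B$ to $B\setminus B'$. Its total cost is $w(B')-w(B)$.
\item \emph{Rado's theorem} \cite{R42}. Let $E$ be partitioned into sets $E_g$, and let $x_g$ be integers with sum $\rho(E)$. Some basis has exactly $x_g$ elements in each $E_g$ if and only if $\sum_{g\in S}x_g\leq\rho(\bigcup_{g\in S}E_g)$ for every set $S$ of indices.
\item \emph{Triangularity.} Let $Y\subseteq B$ and $Z\subseteq E\setminus Y$ be partitioned into $Y_1,\ldots,Y_s$ and $Z_1,\ldots,Z_s$, with no arc from $Z_i$ to $Y_{i'}$ for $i<i'$. Then $\rho_B(Y,Z)\geq\sum_i\rho_B(Y_i,Z_i)$. If also $|Y_i|=|Z_i|$ for all $i$, then $\rho_B(Y,Z)=|Y|$ if and only if $\rho_B(Y_i,Z_i)=|Y_i|$ for all $i$.
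\end{itemize}

The last fact holds because, after contracting $B\setminus Y$, the set $Z_i$ lies in the closure of $Y_1\cup\cdots\cup Y_i$ and has rank $\rho_B(Y_i,Z_i)$ modulo $Y_1\cup\cdots\cup Y_{i-1}$.

\subsection{Constructing the exchanges}

Order the basis $B$ as $b_1,\ldots,b_r$. A \emph{list} is an ordered independent set $s_1,\ldots,s_k$. The \emph{position} $\pi(s_j)$ is the least $i$ such that
$$s_j\in\cl(b_1,\ldots,b_i,s_1,\ldots,s_{j-1}).$$
By the exchange property of closure, $\pi(s_j)=i$ if and only if $j$ is the least index with
\begin{equation}\label{eq:position}
b_i\in\cl(b_1,\ldots,b_{i-1},s_1,\ldots,s_j).
\end{equation}
In particular, the members of one list have distinct positions. For every initial segment $Z$ of the list, the definition gives
\begin{equation}\label{eq:null}
|\{s\in Z:\pi(s)\leq i\}|=\nul_{\{b_1,\ldots,b_i\}}(Z).
\end{equation}
The next lemma is our substitute for disjoint transpositions. It is a variant of the contraction argument of Schrijver and Seymour \cite{SS90}.

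\begin{lemma}[Simultaneous exchange]\label{lem:exchange}
From any family of lists, choose some elements with pairwise distinct positions. Then we can replace $b_{\pi(s)}$, for each chosen $s$, by $s$ or by an earlier member of its list, in such a way that the result is a basis.
\end{lemma}

\begin{proof}
Make the replacements in decreasing order of position. When we reach $i=\pi(s)$, the current basis still contains $b_1,\ldots,b_i$. Its elements other than $b_i$ span a hyperplane that contains $b_1,\ldots,b_{i-1}$ and misses $b_i$. By \eqref{eq:position}, this hyperplane also misses $s$ or an earlier member of its list, and that element can replace $b_i$.
\end{proof}

\subsection{Counting modulo an integer}

The Kemperman--Scherk theorem \cite{K56,S55} implies the following by induction on $r$. If finite subsets $A_1,\ldots,A_r$ of an abelian group each contain $0$, and $a_1+\cdots+a_r=0$ with $a_i\in A_i$ forces every $a_i$ to be $0$, then $|A_1+\cdots+A_r|\geq1+\sum_i(|A_i|-1)$.

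\begin{proposition}\label{prop:integer}
In the setting of \cref{thm:main}, suppose that $w$ is integer-valued. Let $N$ be a positive integer such that no basis lighter than $Q$ has weight congruent to $w(Q)$ modulo $N$. If exactly $d$ basis weights are at most $w(Q)-N$, then $r\leq N-1+d$.
\end{proposition}

When $P$ has minimum weight, this can also be read off from the theorem of \cite{LOX26}.

\begin{proof}
Order each of $P$ and $Q=\{q_1,\ldots,q_r\}$ by increasing weight. Split $P$ into lists according to the residue of the weight modulo $N$, take positions with respect to $Q$, and set $\gamma(p):=w(p)-w(q_{\pi(p)})$.

Let $p_1,\ldots,p_k$ be the elements with $\gamma(p)>0$, in the reverse of the order on $P$. Starting from $B_0:=P$, we remove these elements one at a time. The predecessors of $p_j$ in its list still belong to $B_{j-1}$, so by the definition of position, $B_j:=B_{j-1}-p_j+q_i$ is a basis for some $i\leq\pi(p_j)$. Thus $w(B_j)\leq w(B_{j-1})-\gamma(p_j)$. Let $J$ be the largest index with $w(B_J)>w(Q)-N$, or $0$ if there is none. Since $w(P)<w(Q)$, we have
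$$k-J\leq d\qquad\text{and}\qquad\gamma(p_1)+\cdots+\gamma(p_J)<N.$$

Put $P':=P\setminus\{p_{J+1},\ldots,p_k\}$. Consider a nonempty subset of $P'$ with distinct positions, and let $\sigma<N$ be the sum of its $\gamma$-values. \cref{lem:exchange} gives a basis $B\neq Q$ such that $w(B)-w(Q)$ is at most $\sigma$ and congruent to $\sigma$ modulo $N$. Our hypotheses therefore imply $\sigma\not\equiv0\pmod N$. Elements with the same position lie in different lists, so their $\gamma$-values are distinct modulo $N$. Applying the Kemperman--Scherk theorem to the sets
$$A_i:=\{0\}\cup\{\gamma(p):p\in P',\ \pi(p)=i\}\subseteq\Z/N\Z$$
gives $N\geq1+|P'|\geq1+r-d$.
\end{proof}

\section{Truncated sumsets}

The proof of \cref{thm:sumset} is by linear algebra. As in the linear version of Kneser's theorem \cite{HLX02}, a shortage of dimensions will force a subspace to be stable under a multiplication. We find this multiplication by the standard device of differentiating a family of linear maps at a point of maximal rank.

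\begin{proof}[Proof of \cref{thm:sumset}]
Let $R$ be the real algebra with basis $z^a$, where $a\in[0,m]$ runs over the nonnegative integer combinations of our $n$ numbers. The product $z^az^b$ is $z^{a+b}$ if $a+b\leq m$ and is $0$ otherwise. The \emph{order} of a nonzero element is the least exponent occurring in it. Let $V\subseteq R^t$ be the $n$-dimensional real span of the vectors $z^\ell e_i$ with $\ell\in L_i$, and let $V_d$ be the span of those with $\ell\geq d$.

Given $\xi\in\R^t$ and $\varphi_1,\ldots,\varphi_t\in V$, let $\Lambda$ be the matrix with columns $e_j+\varphi_j$. It differs from the identity by a nilpotent matrix, so we may define a linear map
$$F\colon V\to R,\qquad F(\mu):=\xi^{\mathsf T}\Lambda^{-1}\mu,$$
which depends polynomially on the parameters $(\xi,\varphi)$. By Cramer's rule, $(\det\Lambda)F(\mu)$ is a linear combination of determinants of matrices obtained from $\Lambda$ by replacing one column with $\mu$. Row $i$ of such a matrix involves only exponents in $L_i\cup\{0\}$, and $\mu$ has no constant terms. Hence
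\begin{equation}\label{eq:cramer}
(\det\Lambda)F(V)\subseteq\operatorname{span}\{z^y:y\in Y\}.
\end{equation}
Since $\det\Lambda$ is a unit and $|Y|<n$, the map $F$ is never injective.

Let $\delta$ be the largest of our $n$ numbers such that $F|_{V_\delta}$ is non-injective for all parameters. Choose generic parameters, so that $F|_{V_\delta}$ has its maximal rank, $F$ is injective on $V_d$ for all $d>\delta$, and every $\xi_i$ is nonzero. Put $I:=F(V_\delta)$, and take a nonzero $\mu\in V_\delta$ with $F(\mu)=0$. Some coordinate $\mu_j$ has order exactly $\delta$, and so $f:=(\Lambda^{-1}\mu)_j$ also has order $\delta$.

Every derivative of $F(\mu)$ with respect to the parameters (with $\mu$ fixed) lies in $I$, since otherwise a small perturbation would increase the rank of $F|_{V_\delta}$. The derivative with respect to $\xi_j$ is $f$. The derivative with respect to $\varphi_j$ in the direction $\nu\in V$ is $-fF(\nu)$. Thus
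$$f\in I\qquad\text{and}\qquad fF(V)\subseteq I.$$
It follows that $I$ contains all positive powers of $f$. By \eqref{eq:cramer}, every multiple of $\delta$ in $(0,m]$ belongs to $Y$.

Suppose that some $\ell\in L_i$ is not a multiple of $\delta$. Let $\varepsilon$ be $1$ if $\ell>\delta$ and $0$ otherwise. The element $F(z^\ell e_i)$ has order $\ell$, and $I$ contains its product with $f^a$ for every integer $a\geq1-\varepsilon$. Elements of distinct orders are linearly independent, so
$$\dim I\geq\lfloor m/\delta\rfloor+\lfloor(m-\ell)/\delta\rfloor+\varepsilon.$$
On the other hand, the group containing $\ell$ has at most $\lfloor(m-\ell)/\delta\rfloor+\varepsilon$ members that are at least $\delta$, and the other group has at most $\lfloor m/\delta\rfloor$. So $\dim I\geq\dim V_\delta$, which contradicts $F(\mu)=0$. Therefore all $n$ numbers are multiples of $\delta$, and $\delta$ is the smallest of them.
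\end{proof}

\section{Real weights}

Throughout this section, $M,P,Q,w$ are as in \cref{thm:main}. We call the values of $w$ on $E$ \emph{colors}. For a color $g$ and a set $Z\subseteq E$, write $Z_g:=\{e\in Z:w(e)=g\}$. The second assertion of the next lemma was also observed by Liu and Xu \cite{LX23}.

\begin{lemma}\label{lem:acyclic}
There is a linear order $\prec$ on the colors such that $P_g\subseteq\cl(\bigcup_{g'\prec g}Q_{g'})$ for every $g$. Each set $E_g$ is independent.
\end{lemma}

\begin{proof}
Draw an edge $g\to g'$ whenever some arc at $Q$ goes from $P_g$ to $Q_{g'}$. Suppose that this digraph has a directed cycle, possibly a loop. Take a shortest one, and choose an arc for each of its edges. By minimality, there are no further arcs between the chosen elements. By triangularity, performing all of the chosen exchanges gives another basis of weight $w(Q)$, which is impossible. So the digraph is acyclic, and this yields $\prec$. Since $P_g$ is independent and lies in $\cl(Q\setminus Q_g)$, the set $P_g\cup Q_g$ is independent.
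\end{proof}

\subsection{Exchanges at a lightest basis}

Fix a basis $O$ of minimum weight. From now on all arcs are taken at $O$, so all costs are nonnegative. The \emph{level} of a basis $B$ is $w(B)-w(O)$. Let $m$ be the level of $Q$, and let $X$ be the set of levels in $(0,m]$. Since $0$ and $m$ are both levels, our goal is to prove that $|X|\geq r$.

A \emph{height} is a function $h\colon E\to\R$ that is constant on each $E_g$ and satisfies $h(e)>h(o)$ for every arc $(e,o)$ between different colors. For instance, $w$ is a height. Given a height $h$, order $O=\{o_1,\ldots,o_r\}$ by increasing $h$, and make each $E_g$ into a list in which $P_g$ precedes $Q_g$. Call $e$ \emph{moving} if $o_{\pi(e)}$ and $e$ have different colors, and in this case define its \emph{gap} to be $h(e)-h(o_{\pi(e)})$.

\begin{lemma}\label{lem:budget}
There are exactly $r$ moving elements, and the number of them in $P$ does not depend on $h$. Each gap equals $h(e)-h(o)$ for some arc $(e,o)$ between different colors. For $B\in\{P,Q\}$, the gaps of the moving elements of $B$ sum to at most $h(B)-h(O)$.
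\end{lemma}

\begin{proof}
By \eqref{eq:position}, the positions taken by the list $E_g$ include those of all elements of $O_g$, and any other position that it takes is the end of an arc from $E_g$. This describes the gaps and shows that there are $|E|-|O|=r$ moving elements. Let $T$ consist of the elements of $O$ that are lower than $E_g$. Then $E_g\subseteq\cl(T\cup O_g)$, so by \eqref{eq:null} the number of non-moving elements of $P_g$ is $\rho_O(O_g,P_g)$. This does not depend on $h$.

For $\theta\in\R$, put $T:=\{o\in O:h(o)\leq\theta\}$, and write $Z_{>\theta}$ for the set of elements of $Z$ of height greater than $\theta$. Every element of height at most $\theta$ lies in $\cl(T)$. Hence $P_{>\theta}$ and $Q_{>\theta}$ both have rank $|O_{>\theta}|$ modulo $T$. Let $a_B(\theta)$ count the $e\in B$ with $h(o_{\pi(e)})\leq\theta<h(e)$. Summing over the colors of height greater than $\theta$ and using \eqref{eq:null}, we get
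$$a_P(\theta)=\sum_g\nul_T(P_g)\leq\nul_T(P_{>\theta})=|P_{>\theta}|-|O_{>\theta}|.$$
Likewise, \cref{lem:acyclic} and submodularity give
$$a_Q(\theta)=\sum_g\nul_{T\cup P_g}(Q_g)\leq\sum_g\nul_{T\cup\bigcup_{g'\prec g}Q_{g'}}(Q_g)=|Q_{>\theta}|-|O_{>\theta}|,$$
where the ranks in the last sum telescope. Integrating over $\theta$ finishes the proof.
\end{proof}

\emph{Assume for the rest of this section that $|X|<r$.} Take $h=w$, and let $L_i$ be the set of gaps of the moving elements with position $i$. These elements have distinct colors, so $\sum_i|L_i|=r$. By \cref{lem:exchange}, every element of $\sum_i(L_i\cup\{0\})$ is a level. By \cref{lem:budget}, the gaps split into two groups, each with sum at most $m$. So \cref{thm:sumset} applies. After rescaling $w$, we may assume that all gaps are positive integers and that $1,2,\ldots,\lfloor m\rfloor\in X$.

Let $u$ be the number of non-integers in $X$, and let $n$ be the number of gaps equal to $1$. The $r$ gaps sum to at most $2\lfloor m\rfloor$, so $n\geq2r-2\lfloor m\rfloor$. We obtain
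\begin{equation}\label{eq:count}
\lfloor m\rfloor+u<r\leq2\lfloor m\rfloor\qquad\text{and}\qquad n\geq2u+2.
\end{equation}
Since no gap lies in $(0,1)$, \eqref{eq:null} shows that $E_g$ has rank $|O_g|$ modulo $\{o\in O:w(o)\leq g-1\}$. Thus $E_g$ is spanned by this set together with $O_g$, and \emph{every arc between different colors has cost at least $1$}. Another application of \eqref{eq:null} shows that the number of elements of $E_g$ with gap $1$ is
$$n_g:=\rho_O(O_{g-1},E_g).$$

\subsection{Non-integer levels}

The \emph{class} of an element is its weight modulo $1$. An arc is \emph{crossing} if its cost is not an integer. A \emph{route} is a sequence of crossing arcs, each starting in the class where the previous one ends. Its \emph{cost} is the sum of the costs of its arcs, and its \emph{length} is its cost minus its number of arcs. Every crossing arc has positive length. The next lemma says that a shortest route can be combined with almost all of the gaps equal to $1$.

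\begin{lemma}\label{lem:chain}
Let $\Phi\subseteq\R/\Z$ be a $t$-element set containing $0$. Suppose that some route of length at most $D$ has cost outside $\Phi$ modulo $1$. Then there is a route whose cost $v\leq D+t$ lies outside $\Phi$ modulo $1$, such that $v+j$ is a level for every integer $0\leq j\leq n-t(t+1)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be the class in which the given route starts. Among the routes from $\alpha$ that end outside $\alpha-\Phi$, choose one of minimum length $D_0$ and, subject to this, with the fewest arcs. Let its arcs be $(e_1,f_1),\ldots,(e_s,f_s)$, and let $\beta$ be its final class. It visits distinct classes, all but the last in $\alpha-\Phi$. So $s\leq t$, and its cost is $v=D_0+s\leq D+t$.

For a class $\gamma$, let $d(\gamma)$ be the least length of a route from $\alpha$ to $\gamma$, with $d(\alpha)=0$. Put $y(\gamma):=\max\{0,D_0-d(\gamma)\}$, and let $h(e)$ be $w(e)$ minus the value of $y$ on the class of $e$. By the triangle inequality, $h(e)-h(o)\geq1$ for every arc $(e,o)$ between different colors. Call a crossing arc \emph{tight} if equality holds. We have the following properties.
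\begin{itemize}
\item The function $y$ strictly decreases along tight arcs. In particular, tight arcs start in $\alpha-\Phi$, since $y$ vanishes elsewhere.
\item Each $(e_i,f_i)$ is tight.
\item No pair $(e_i,f_{i'})$ with $i<i'$ is a tight arc, since our route has the fewest arcs.
\end{itemize}

Put $K:=(\alpha-\Phi)\cup\{\beta\}$. For a color $g$ whose class lies in $K$, let $s_g$ be the number of $e_i$ with the same height as $E_g$; for other colors let $s_g:=0$. Each class has at most one color of a given height, so $\sum_gs_g\leq t(t+1)$. We can therefore write $j=\sum_gj_g$ with integers $0\leq j_g\leq\max\{0,n_g-s_g\}$. It suffices to find a basis having
$$|O_g|+j_g-j_{g+1}+|\{i:e_i\in E_g\}|-|\{i:f_i\in E_g\}|$$
elements of each color $g$ (with $j_{g+1}=0$ if $g+1$ is not a color), because such a basis has level $v+j$.

We verify Rado's condition. Let $S$ be a set of colors, and put $Z:=\bigcup_{g\in S}E_g$. Call a color $g$ \emph{active} if $g\in S$ and $g-1\notin S$, and call an arc $(e_i,f_i)$ \emph{active} if $e_i\in Z$ and $f_i\notin Z$. Since $\rho(Z)-|O\cap Z|=\rho_O(O\setminus Z,Z)$, it is enough to show that
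$$\rho_O(O\setminus Z,Z)\geq\sum_{g\text{ active}}j_g+|\{\text{active arcs}\}|.$$
Let $Z^\theta$ be the part of $Z$ of height $\theta$, and let $Y^\theta$ be the part of $O\setminus Z$ of height $\theta-1$. There is no arc from $Z^\theta$ to $Y^{\theta'}$ for $\theta<\theta'$. By triangularity, the left-hand side is at least $\sum_\theta\rho_O(Y^\theta,Z^\theta)$. So we may fix $\theta$ and consider only the active colors of height $\theta$ and the active arcs starting at height $\theta$. Every crossing arc from $Z^\theta$ to $Y^\theta$ is tight.

Suppose first that some active color $g$ with class in $K$ has $j_g>0$. Then $n_g-j_g\geq s_g$, which is at least the number of active arcs. The blocks $(O_{g'-1},E_{g'})$ for active $g'$ are triangular when ordered by increasing $y$. Hence $\rho_O(Y^\theta,Z^\theta)\geq\sum_{g'}n_{g'}$, which is enough.

Otherwise, take the blocks $(O_{g-1},E_g)$ for the active colors with class outside $K$, followed by the blocks $(\{f_i\},\{e_i\})$ for the active arcs in increasing order of $i$. The listed properties show that these blocks are triangular, and their ranks again have the required sum.
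\end{proof}

Let $c>1$ be the least cost of a crossing arc, with $c:=\infty$ if there is none. By Brualdi's lemma, every non-integer level is at least $c$. If $c$ is finite, then \cref{lem:chain} with $\Phi=\{0\}$, together with \eqref{eq:count}, shows that $c,c+1,\ldots,c+2u$ are levels. These cannot all lie in $X$. Hence
\begin{equation}\label{eq:second}
\text{$X$ contains every number $c+j\leq m$ with $j\in\Z_{\geq0}$,}\qquad\text{and}\qquad r>\lfloor m\rfloor+\lfloor m-c\rfloor+1.
\end{equation}

\begin{lemma}\label{lem:balanced}
The bases $P$, $Q$, $O$ have equally many elements in each class. In particular, $m\in\Z$.
\end{lemma}

\begin{proof}
Suppose that $B\in\{P,Q\}$ differs from $O$ in this respect. Then $c$ is finite by Brualdi's lemma. Obtain $h$ from $w$ by subtracting $c-1$ on every class in which $B$ has more elements than $O$. Every arc between different colors lowers $h$ by at least $1$, and $h(B)-h(O)\leq m-c+1$. By \cref{lem:budget}, at most $\lfloor m-c\rfloor+1$ moving elements lie in $B$. The other basis contains at most $\lfloor m\rfloor$ moving elements, as we see by taking $h=w$. This contradicts \eqref{eq:second}.
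\end{proof}

\begin{lemma}\label{lem:third}
If $c\leq m/2$, then every route of length at most $m-c-1$ has cost congruent to $0$ or $c$ modulo $1$.
\end{lemma}

\begin{proof}
Suppose not, and apply \cref{lem:chain} with $\Phi=\{0,c\}$. By \eqref{eq:count}, we obtain levels $v+j$ for $0\leq j\leq2u-4$, where $v\leq m-c+1$ is congruent to neither $0$ nor $c$. By \eqref{eq:second}, $X$ has $\lfloor m-c\rfloor+1\geq2$ elements congruent to $c$. So $u\geq2$, and $X$ has at most $u-2<2u-3$ elements congruent to $v$. The progression $v+j$ must therefore pass $m$, and at least $\lfloor m-v\rfloor+1\geq\lfloor c\rfloor$ of its terms lie in $X$. Thus
$$u\geq\lfloor m-c\rfloor+1+\lfloor c\rfloor=m,$$
which contradicts \eqref{eq:count}.
\end{proof}

\subsection{Reducing to integer weights}

Put $\eta:=1/2$ if $c\leq m/2$ and $c\equiv1/2\pmod1$, and put $\eta:=1$ otherwise. Partition $E$ into \emph{parts} according to the weight modulo $\eta$. Call a set \emph{balanced} if it has as many elements as $O$ in each part. Let $M^0$ be the direct sum, over all parts $C$, of the matroids $(M/(O\setminus C))|C$. All bases of $M^0$ are balanced, and $O$ is one of them. The arcs of $M^0$ at $O$ are the arcs of $M$ that stay inside a part.

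\begin{lemma}\label{lem:diagonal}
A balanced set $B$ with $w(B)\leq w(Q)$ is a basis of $M$ if and only if it is a basis of $M^0$.
\end{lemma}

\begin{proof}
We first claim that a perfect matching of arcs from $B\setminus O$ to $O\setminus B$ never uses an arc between different parts. The matching has total cost at most $m$. If it uses such an arc, then it uses at least two, because $B$ is balanced. So $c\leq m/2$, and each such arc has cost at most $m-c$. By \cref{lem:third}, each of these costs is congruent to $c$ modulo $1$. If $\eta=1/2$, then this is already a contradiction. If $\eta=1$, then $2c\notin\Z$, and the crossing arcs of the matching contain a closed route with at least three arcs. Two consecutive arcs of it form a route of length at most $m-c-2$ whose cost is congruent to $2c$. This contradicts \cref{lem:third} and proves the claim.

Now suppose that $B$ is a basis of one of the two matroids, and fix a perfect matching given by Brualdi's lemma. We use the Dulmage--Mendelsohn decomposition \cite{DM58}. Form a digraph on the matched pairs, with an edge from $(e,o)$ to $(e',o')$ whenever $(e,o')$ is an arc of $M$. Its strong components, suitably ordered, give triangular blocks $(Y_i,Z_i)$ that partition $O\setminus B$ and $B\setminus O$. Every arc inside a component belongs to some perfect matching, so by the claim each block lies in a single part. Hence $\rho_O(Y_i,Z_i)$ takes the same value in $M$ and in $M^0$. In either matroid, $B$ is a basis if and only if $\rho_O(Y_i,Z_i)=|Y_i|$ for all $i$.
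\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
By \cref{lem:balanced,lem:diagonal}, $P$ and $Q$ are bases of $M^0$, and every basis of $M^0$ of weight at most $w(Q)$ is a basis of $M$. In particular, $Q$ is isolated in $M^0$. Adding a constant to the weights in one part shifts all basis weights of $M^0$ equally, so we may assume that the weights on $M^0$ lie in $\eta\Z$. We apply \cref{prop:integer} to $M^0$ with weights $w/\eta$.

\medskip
\noindent{\bf Case 1.} Suppose that $\eta=1$. With $N=m+1$ and $d=0$, we obtain $r\leq m$. This contradicts \eqref{eq:count}.

\medskip
\noindent{\bf Case 2.} Suppose that $\eta=1/2$. Take $N=2(m-c+1)$, which is an integer. A basis violating the hypothesis of \cref{prop:integer} would have level $m-k(m-c+1)$ for some integer $k\geq1$. For $k=1$ this equals $c-1$, which is a non-integer smaller than $c$ and hence is not a level. For $k\geq2$ it is negative, since $m\geq2c$. So the proposition applies. All levels up to $c-1$ are integers, so $d\leq c-1/2$. Therefore
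$$r\leq2(m-c+1)-1+c-\tfrac12=m+\lfloor m-c\rfloor+1,$$
which contradicts \eqref{eq:second}.

\medskip
In both cases the assumption $|X|<r$ is untenable.
\end{proof}

\section{Arbitrary pairs of bases}

To deduce \cref{cor:kano}, we need a companion to \cref{thm:main} in which $P$ is the heavier basis.

\begin{lemma}\label{lem:heavy}
Let the ground set of a matroid of rank $r$ be the disjoint union of two bases $P$ and $Q$. If $Q$ is isolated and $w(P)>w(Q)$, then at least $r$ basis weights are smaller than $w(P)$.
\end{lemma}

\begin{proof}
We induct on $r$, the case $r=1$ being clear. For $r\geq2$, Brualdi's lemma gives a basis $P'=P-p+q$ lighter than $P$. It differs from $Q$, so $w(P')\neq w(Q)$. Contract $q$ and delete $p$. By \cref{thm:main} or the induction hypothesis, at least $r-1$ basis weights of the original matroid lie below $\max\{w(P'),w(Q)\}$. This maximum is one more basis weight below $w(P)$.
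\end{proof}

\begin{proof}[Proof of \cref{cor:kano}]
For bases $A,B$ of $M$, let $M[A,B]$ be obtained by restricting to $A\cup B$ and contracting $A\cap B$. This matroid has rank $r:=|A\setminus B|$, and its ground set is the disjoint union of the bases $A\setminus B$ and $B\setminus A$. We identify its bases with the bases $C$ of $M$ satisfying $A\cap B\subseteq C\subseteq A\cup B$; this shifts all weights by a constant. Every such $C\neq B$ is closer to $A$ than $B$ is.

For (a) and (b), let $B$ be a basis of weight $W_i$ closest to $A$. Then $B$ is isolated in $M[A,B]$. If $i>j$, then \cref{thm:main} gives $r\leq i-1$. If $i<j$, then \cref{lem:heavy} gives $r\leq j-1$.

For (c), call a weight \emph{visible} if it is attained within distance $k$ of $A$. We are done if all $j-1$ smaller weights are visible. Otherwise, let $B$ be closest to $A$ among the bases whose weight is smaller than $W_j$ and not visible. Then $r>k$, and $B$ is isolated in $M[A,B]$. By \cref{lem:heavy}, at least $r$ weights smaller than $W_j$ occur in $M[A,B]$. All of them except $w(B)$ are visible by the choice of $B$.

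For (d), let $A$ and $B$ have weight $W_j$, and induct on their distance $r$. We may assume that $r\geq2$. If $M[A,B]$ has a third basis of this weight, then it is closer than $r$ to both $A$ and $B$, and we are done by induction. Otherwise, Brualdi's lemma gives a basis $A'=A-a+b$ of $M[A,B]$ with $w(A')\leq W_j$. It differs from $A$ and $B$, so $w(A')<W_j$. The basis $B$ is isolated in $M[A',B]$, which has rank $r-1$. Now \cref{thm:main} gives $r-1\leq j-1$, so $A$ and $B$ are at distance at most $j$.
\end{proof}

\end{document}
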